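\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{{\cal L}}
\newcommand{\cT}{{\cal T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\An}{{\mathbb A}}
\newcommand{\card}{\operatorname{card}}

\begin{document}

\title{T-tessellations on lines in the plane: anchored constructions and asymptotic enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract} {\it We study tessellations of a convex planar window which have only T-shaped nodes and use each of $k$ given lines exactly once. We build them by dynamic constructions in which long segments are created at anchor points and short ones at their intersections with other segments. With these tools we show that $k$ independent random lines support $(k^2/\log k)^{k/3}e^{O(k)}$ tessellations. This answers a question left open by Kahn and contradicts the heuristic prediction $k^{k/2}$. We also show that the maximum over all sets of $k$ lines is $((1+o(1))k/(e\log k))^k$, and we find the corresponding asymptotics of the mean. Finally, we locate the exact threshold beyond which length-interacting T-tessellations have no finite free energy per unit area. The completely random T-tessellation lies beyond it.}

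\section{Introduction}

Polygonal Markov fields go back to Arak \& Surgailis \cite{AS}. The model of Arak, Clifford \& Surgailis \cite{ACS} includes tessellations with T-shaped nodes, or T-tessellations, which were studied further by Miles \& Mackisack \cite{MM} and Th\"ale \cite{Th}. For one particular Hamiltonian these fields are consistent and can be sampled by a single sweep of the window. Ki\^eu, Adamczyk-Chauvat, Monod \& Stoica \cite{KAMS} proposed to give equal weight to all T-tessellations built on the lines of a Poisson process. They called the result the {\it completely random T-tessellation}, used it as a reference measure for Gibbsian models, and left the passage to the whole plane open.

The basic quantity of this theory is the number $N(\cL)$ of T-tessellations having exactly one segment on each line of a set $\cL$. Kahn \cite{K} proved that its maximum ${\cal N}(k)$ over sets of $k$ lines satisfies, for every $\varepsilon>0$,
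$$ \Big(\frac{k}{\log k}\Big)^{k-k/\log k}\le {\cal N}(k)\le
   C_\varepsilon^k\Big(\frac{k}{(\log k)^{1-\varepsilon}}\Big)^{k-k/\log k}, $$
and deduced that the above models exist in bounded windows. His lower bound uses a very special arrangement, and he left open what happens for typical lines. The closing section of \cite{K} argues heuristically that the answer should be about $(\sqrt k)^k$, because a line should meet about $\sqrt k$ segments. As far as we know, no upper bound better than the worst-case one has been available for random lines. We prove three results.
\begin{itemize}
\item For $k$ independent random lines, $N(\cL)^{1/k}$ is of exact order $k^{2/3}(\log k)^{-1/3}$ (Theorem \ref{TYP}). The heuristic fails because $k/\log k$ of the lines can form a non-crossing skeleton of total length $k^{2/3+o(1)}$, which offers that many positions to almost every other line.
\item We have ${\cal N}(k)^{1/k}\sim k/(e\log k)$. For isotropic random lines $(\E N(\cL))^{1/k}$ is asymptotic to the same expression times the ratio of the diameter of the window to its perimeter (Theorem \ref{MAX}).
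\item For the field with line activity $z$ and energy $\theta$ per unit length, the logarithm of the partition function is at most of area order if $z<\theta$, and is exponential in the diameter if $z>\theta$ (Theorem \ref{GIBBS}). The completely random model has $\theta=0$.
\end{itemize}

Our starting point is an idea of Schreiber \cite{S}, developed there for fields with V-shaped nodes. A field line need not be born where a fixed time axis dictates. It can be created at an {\it anchor point} of our choice and grown in both directions, and single lines can be created and annihilated in this way even when no global time ordering exists. We use this freedom for enumeration: a long segment contains one of a few anchors fixed in advance, so its position is cheap to specify. Other ingredients are borrowed as well. Counting by removal of elements of low degree comes from Santos \& Seidel \cite{SS} and, for rectangulations of point sets, from Ackerman, Barequet \& Pinter \cite{ABP}. Our sweep encoding is a variant of the preliminary algorithm of \cite{K}, whose main algorithm also saves on the birth points of some lines, by different means. The example with parallel strips is from \cite{K}, and our estimate for non-crossing lines is the first moment bound for increasing subsequences, see \cite{H}.

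Section \ref{DEF} fixes the notation, and Section \ref{DYN} presents two dynamic constructions. In Section \ref{RND} we apply the anchored one to random lines. In Section \ref{EXT} we combine both to find the maximal and mean numbers of tessellations. Section \ref{LARGE} deals with Gibbsian fields in large windows.

\section{T-tessellations on a set of lines}\label{DEF}

Let $W\subset{\mathbb R}^2$ be compact and convex, with non-empty interior, perimeter $p$ and diameter $D$. We write $[[A]]$ for the set of lines hitting $A$, and $\mu$ for the isometry-invariant measure on lines such that $\mu([[s]])=|s|$ for a segment $s$ of length $|s|$. Thus $\mu([[W]])=p/2$. If a line of slope $\beta$ is described by the heights $y_0,y_1$ at which it crosses two vertical lines at distance $u$, then
\begin{equation}\label{DENS}
 \mu(dl)=\frac{dy_0\,dy_1}{2u(1+\beta^2)^{3/2}}.
\end{equation}
The letters $c,C$ denote positive constants which may change from line to line. They may depend on $W$ and on the parameters of the model.

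All finite sets $\cL$ of lines are assumed to be in {\it general position}: each line hits the interior of $W$, no three meet at a point of $W$, and no two meet on $\partial W$. This holds almost surely for our random lines and does not affect ${\cal N}(k)$, see \cite[Section 3]{K}. A {\it segment system} on $\cL$ is a family $S$ of closed non-degenerate segments in $W$ such that
\begin{description}
\item{\bf (T1)} each segment lies on a line of $\cL$, and each line carries at most one,
\item{\bf (T2)} the relative interiors of the segments are pairwise disjoint.
\end{description}
It is a {\it T-tessellation} on $\cL$ if in addition
\begin{description}
\item{\bf (T3)} each $l\in\cL$ carries a segment $s_l$,
\item{\bf (T4)} each endpoint lies on $\partial W$ or in the relative interior of another segment.
\end{description}
The set of these is $\cT(\cL)$, and $N(\cL):=\card\cT(\cL)$. We write $L(S)$ for the total length of $S$, and $\chi(l,S)$ for the number of segments of $S$ which meet the line $l$ but do not lie on it. The {\it degree} of a segment is the number of endpoints of other segments lying on it. As in \cite{KAMS}, segments of positive degree are called {\it blocking}.

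An endpoint is {\it loose} if it lies neither on $\partial W$ nor on another segment. Suppose that $S$ violates {\bf (T4)} only at loose ends. Prolong these one at a time, in a fixed order, each until it first meets $\partial W$ or another segment. By general position no prolongation runs into an endpoint which is not loose. If none runs into a loose end either, we obtain a T-tessellation on the lines carrying $S$, called the {\it completion} of $S$.

A T-tessellation $T$ cuts the chord of a new line $l$ into $\chi(l,T)+1$ {\it slots}, and adding any one slot to $T$ gives a T-tessellation again. All our lower bounds come from this operation.

\begin{lemma}\label{SPLIT}
For $A\subseteq\cL$, $S\in\cT(A)$ and $\vartheta\ge0$ we have
$$ \sum_{T\in\cT(\cL)}e^{-\vartheta L(T)}\ge e^{-\vartheta L(S)}
   \prod_{l\in\cL\setminus A}\big(\chi(l,S)+1-\vartheta D\big)_+. $$
\end{lemma}

\paragraph{Proof} Add the lines of $\cL\setminus A$ in a fixed order, choosing a slot each time. Different choices give different tessellations. The line $l$ has at least $\chi(l,S)+1$ slots $s$, of total length at most $D$, and $e^{-\vartheta|s|}\ge1-\vartheta|s|$. $\Box$

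\section{Dynamic constructions}\label{DYN}

\subsection{The sweep}

Regard the first coordinate as time, with axes chosen so that no line of $\cL$ is vertical and the intersection points occur at distinct times. A segment is born at its left endpoint, on its {\it parent}, which is $\partial W$ or another segment. Suppose that the lines, and hence the segments, are divided into two classes. If the parent of $s_l$ is a segment, the {\it birth index} of $l$ is the rank in time of its birth point among the points where $l$ meets segments of the parent's class.

\begin{lemma}\label{SWEEP}
Let $\card\cL=k$. A tessellation $T\in\cT(\cL)$ is determined by the two classes, the type of each parent (boundary, first class or second class), the birth indices, and a sequence of $k$ bits. In particular $N(\cL)\le(2k)^k$.
\end{lemma}

\paragraph{Proof} Visit the intersection points in time order. Lines whose parent is the boundary are born on entering $W$. When an unborn line meets a living segment, its parent type and birth index tell whether it is born there. When two living segments meet, exactly one dies, and the next bit tells which. There are at most $k$ such meetings. All other deaths occur on $\partial W$. With a single class each line has at most $k$ birth instructions, which gives the last claim. $\Box$

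\subsection{The anchored construction}

In the sweep, the birth of a line is chosen among all the segments it meets. This is wasteful for a long segment, which can be located by naming one of its points. An {\it anchoring} of $\cL$ of size $a\ge1$ assigns to each $l\in\cL$ a set $\An(l)$ of at most $a$ points of $l$, lying in the interior of $W$ and on no other line. A segment on $l$ is {\it anchored} if it meets $\An(l)$ and {\it free} otherwise. Let $m(S)$ be the number of anchored segments of $S$.

In general such anchors are not the first contact points of the lines with a growing family of convex sets, as they are in the generalised dynamic representation of \cite{S}. As in the defective dynamics of that paper, we therefore work with the annihilation and creation of single lines.

For $T\in\cT(\cL)$ and $l\in\cL$, let $T\ominus l$ be the completion of $T\setminus\{s_l\}$. The loose ends lie on $l$ and are prolonged away from it, so this is well defined. If $s_l$ has degree $d$, the operation has the following properties.
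\begin{description}
\item{\bf (A1)} The remaining segments can only grow, so anchored ones stay anchored.
\item{\bf (A2)} $\chi(l,T\ominus l)=\chi(l,T)$, since the prolonged segments met $l$ already.
\item{\bf (A3)} The segment $s_l$ is a union of $d+1$ consecutive slots of $l$ in $T\ominus l$. One recovers $T$ by adding $s_l$ and discarding one side of each of the $d$ segments crossing it.
\end{description}
For $\card\cL=k$, call a function $\sigma$ a {\it crossing profile} if
$$ \sum_{l\in\cL}(\chi(l,S)+1)\le k\,\sigma(m) $$
for all $m$ and all segment systems $S$ on $\cL$ with $m(S)\le m$.

\begin{lemma}\label{ANCH}
For an anchoring of size $a$ with crossing profile $\sigma$, and with $C_0:=480e$,
$$ \card\{T\in\cT(\cL):\ m(T)\ge m_0\}\le C_0^k\sum_{m=m_0}^k a^m\sigma(m)^{k-m}. $$
\end{lemma}

\paragraph{Proof} In a T-tessellation $T'$ on $j$ lines, call one of them, $l$, {\it removable} if $s_l$ has degree at most $3$ and $\chi(l,T')+1$ is at most four times its average over the $j$ lines. The degrees sum to at most $2j$. Hence at most $j/2$ lines fail the first condition and at most $j/4$ fail the second, so at least $j/4$ are removable.

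A {\it history} of $T$ is a sequence $T=T_k,T_{k-1},\ldots,T_0=\emptyset$ with $T_{j-1}=T_j\ominus l_j$ and $l_j$ removable in $T_j$. Every $T$ has at least $k!/4^k$ histories. Call step $j$ anchored or free according to the type of the segment on $l_j$ in $T_j$. If a history has $m$ anchored steps, then $m(T_j)\le m$ for all $j$ by {\bf (A1)}. In particular $m\ge m(T)$, and by {\bf (A2)}
\begin{equation}\label{SLOTS}
 \chi(l_j,T_{j-1})+1\le 4k\sigma(m)/j.
\end{equation}

We count all histories with $m$ anchored steps by building them from $T_0$ upwards. There are $k!$ orders of the lines and at most $2^k$ choices of the set of anchored steps. Given $T_{j-1}$, we apply {\bf (A3)} with $d\le3$.
\begin{itemize}
\item In a free step we choose the first slot, then $d$, then the $d$ sides. By (\ref{SLOTS}) and $\sum_{d\le3}2^d=15$ there are at most $60k\sigma(m)/j$ options.
\item In an anchored step we choose the anchor, then $d$, then the position of the anchor's slot among the $d+1$ slots, then the sides. There are at most $a\sum_{d\le3}(d+1)2^d=49a\le60ka/j$ options.
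\end{itemize}
Since $\prod_{j\le k}(k/j)\le e^k$, there are at most $k!\,(120e)^ka^m\sigma(m)^{k-m}$ such histories. Sum over $m\ge m_0$ and divide by $k!/4^k$. $\Box$

\section{T-tessellations on random lines}\label{RND}

In this section $l_1,l_2,\ldots$ are independent lines with a common law $\nu$ on $[[W]]$, possibly non-homogeneous and anisotropic, such that $C_-\mu\le\nu\le C_+\mu$ on $[[W]]$ for some $0<C_-\le C_+<\infty$. We put $\cL_k:=\{l_1,\ldots,l_k\}$. {\it With high probability} means with probability $1-O(k^{-2})$.

\subsection{Non-crossing segments}

To find a crossing profile we need to know how long a segment system can be. A {\it $u$-gate} is a pair of segments
$$ \{iu\}\times[ju,(j+1)u],\qquad \{(i+1)u\}\times[(j-1)u,(j+2)u],\qquad i,j\in{\mathbb Z}, $$
or the image of such a pair under the exchange of coordinates. A segment {\it passes} the gate if it meets both its sides. Every segment of length at least $3u$ passes some $u$-gate. Indeed, after exchanging the coordinates if necessary, its slope is at most $1$ in modulus and its horizontal extent exceeds $2u$.

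\begin{lemma}\label{GATE}
Fix $g$ gates of mesh $u$. The $m$-tuples of lines which carry $m$ segments with disjoint relative interiors, each passing one of these gates, have $\mu^{\otimes m}$-measure at most $(3ug^2/2)^m/m!$.
\end{lemma}

\paragraph{Proof} Lines whose segments pass the same gate cross its two sides in the same order, up to a null set. By (\ref{DENS}), the $n$-tuples with this property have measure at most $(2u)^{-n}(3u^2)^n/n!$. There are $g^m$ assignments of lines to gates. If an assignment sends $m_i$ lines to gate $i$, then $\prod_i1/m_i!\le g^m/m!$. $\Box$

\begin{lemma}\label{LENGTH}
With high probability both of the following hold.
\begin{enumerate}
\item For every $m$ and every segment system on $\cL_k$, any $m$ of its segments have total length at most $C(km)^{1/3}$.
\item Every segment $s\subseteq W$ is met by at most $C(k|s|+\sqrt k)$ lines of $\cL_k$.
\end{enumerate}
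\end{lemma}

\paragraph{Proof} Let $u\in[k^{-1/2},D]$ be an integer power of $2$. By Lemma \ref{GATE}, the probability that some system on $\cL_k$ has $n$ segments passing a given $u$-gate is at most
$$ \binom kn\frac{(Cu)^n}{n!}\le\Big(\frac{Ce^2ku}{n^2}\Big)^n. $$
This is at most $2^{-n}$ for $n=\lceil C'\sqrt{ku}\rceil\ge k^{1/4}$ with $C'$ large. Only $O(u^{-2})$ gates meet $W$. So with high probability, for all these $u$, no system has more than $Ck^{1/2}u^{-3/2}$ segments of length at least $3u$.

Suppose that the $i$-th longest segment of a system has length $t\ge6k^{-1/2}$. Taking $u\in(t/6,t/3]$ gives $t\le Ck^{1/3}i^{-2/3}$. The same bound is trivial for smaller $t$, because $i\le k$. Summation over $i\le m$ proves the first claim.

By the Chernoff bound, with high probability each square of the grid of mesh $k^{-1/2}$ is hit by at most $C\sqrt k$ lines. A segment $s$ is covered by $C(|s|\sqrt k+1)$ such squares, which proves the second claim. $\Box$

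\subsection{The number of tessellations}

A skeleton of $m$ segments can thus offer about $(km)^{1/3}$ slots to each further line. On the other hand, the anchored construction shows that each skeleton line loses a power of $k$ in its own number of choices. The two effects balance when $m$ is of order $k/\log k$. Put
$$ G:=(k^2/\log k)^{1/3}. $$

\begin{theorem}\label{TYP}
There are constants $0<c<C<\infty$ such that almost surely, for all large $k$,
$$ (cG)^k\le N(\cL_k)\le(CG)^k. $$
Equivalently, $\log N(\cL_k)=\frac23k\log k-\frac13k\log\log k+O(k)$.
\end{theorem}

\paragraph{Proof} By the Borel--Cantelli lemma it suffices to prove both bounds with high probability. We take $k$ large.

{\it Upper bound.} Choose an anchoring of size $a\le Ck^{2/5}$ such that all free segments are shorter than $k^{-2/5}$. On the event of Lemma \ref{LENGTH}, a system with $m(S)\le m$ satisfies
$$ L(S)\le C(km)^{1/3}+k^{3/5},\qquad \sum_{l\in\cL_k}\chi(l,S)\le C\big(kL(S)+k^{3/2}\big). $$
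Write $v=m\log k/k$, so that $(km)^{1/3}=Gv^{1/3}$. Then $\sigma(m):=CG(1+v)$ is a crossing profile. Since $\frac23-\frac25>\frac14$, we have $a/\sigma(m)\le k^{-1/4}$, whence
$$ a^m\sigma(m)^{k-m}\le\big(CG(1+v)e^{-v/4}\big)^k\le(4CG)^k. $$
Lemma \ref{ANCH} with $m_0=0$ gives the upper bound.

{\it The skeleton.} Let $K$ be a large constant and put
$$ \delta:=k^{-1/3}(\log k)^{2/3},\qquad w:=K(\delta/k)^{1/2}=K/G,\qquad \alpha_i:=3iw/\delta. $$
Divide the plane into columns, and the $i$-th column into the {\it tiles}
$$ \{(x,y):\ i\delta\le x\le(i+1)\delta,\ \ jw\le y-\alpha_ix\le(j+1)w\},\qquad j\in{\mathbb Z}. $$
We keep only the tiles in the interior of $W$. There are $O(k/\log k)$ of them. A line {\it fits} a tile if it meets both its vertical sides. Its slope then differs from $\alpha_i$ by at most $w/\delta$. Hence almost surely each line fits at most one tile. Since $|i|\le C/\delta$ and $w/\delta^2=K/\log k$, all these slopes, and the $\alpha_i$ themselves, are bounded in modulus by some $\alpha=C/\log k$.

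By (\ref{DENS}), a random line fits a given tile with probability at least $C_-w^2/(4\delta)=C_-K^2/(4k)$. We fix $K$ so that this is at least $3/k$. Call a tile {\it occupied} if a line of $\cL_k$ fits it. Any $n$ given tiles are all unoccupied with probability at most $e^{-3n}$. So at least half of $n$ given tiles are unoccupied with probability at most $2^ne^{-3n/2}\le2^{-n}$. A union bound over runs of length $n\ge5\log k$ shows that, with high probability,
\begin{equation}\label{RUN}
 \mbox{any $n$ consecutive tiles of a column include at least $n/2-3\log k$ occupied ones.}
\end{equation}
In each occupied tile choose one fitting line and take its intersection with the tile. Almost surely these segments are disjoint and their endpoints lie on no other line. Let $S$ be their completion and $A$ the set of chosen lines.

{\it Lower bound.} For $l\in[[W]]$ let $h(l)$ be the largest distance from a point of $l\cap W$ to $\partial W$. Let $\varphi(l)$ be the angle of $l$ with the horizontal axis, and put $\psi(l):=h(l)|\sin\varphi(l)|$. If $W$ contains a disc of radius $r_0$ and $h(l)<t<r_0$, then $l$ misses the image of $W$ under the homothety of ratio $1-t/r_0$ about the centre of the disc. Hence $\nu(h<t)\le Ct$. Also $\nu(|\sin\varphi|<t)\le Ct$. By the Cauchy--Schwarz inequality $\int\psi^{-1/4}d\nu<\infty$.

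Call $l$ {\it good} if $h(l)\ge1/\log k$ and $|\sin\varphi(l)|\ge2\alpha$. Good lines do not belong to $A$. By the Chernoff and Markov inequalities, with high probability at most $Ck/\log k$ lines of $\cL_k$ are not good and
\begin{equation}\label{PSI}
 \prod_{l\in\cL_k}\min(1,\psi(l))\ge e^{-Ck}.
\end{equation}

A good line contains a segment of length $h(l)$ at distance at least $h(l)/2$ from $\partial W$. All tiles meeting this segment were kept, and the columns cut it into at most $C/\delta$ pieces. Along a piece of length $t$ in column $i$, the function $y-\alpha_ix$ changes by at least $t|\sin\varphi(l)|/2$. The piece therefore passes between the lower and upper sides of at least $t|\sin\varphi(l)|/(2w)-2$ consecutive tiles, and it meets the chosen segment in each occupied one. Since $\psi(l)\ge c/\log^2k$, (\ref{RUN}) yields
$$ \chi(l,S)\ge\frac{\psi(l)}{4w}-\frac{C\log k}{\delta}\ge\frac{\psi(l)}{5w}. $$
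Lemma \ref{SPLIT} with $\vartheta=0$ and (\ref{PSI}) now give
$$ N(\cL_k)\ge e^{-Ck}(5w)^{-k+Ck/\log k}\ge(cG)^k.\qquad\Box $$

\section{Maximal and mean numbers of tessellations}\label{EXT}

Lemma \ref{ANCH} loses a factor exponential in $k$. For the maximum and the mean this loss can be removed, because almost all segments turn out to be non-blocking. In this section $k$ is large and
$$ H:=k/\log k,\qquad \lambda:=(\log k)^{-2}. $$

\subsection{Most segments are non-blocking}

Given $\cL$ with $k$ lines, choose an anchoring of size $a\le C/\lambda$ such that each free segment is shorter than $\lambda$ and is met by at most $\lambda k$ other lines of $\cL$. For the second property it suffices to place an anchor on each line just after every $\lfloor\lambda k\rfloor$-th intersection point. Then
$$ \sigma(m):=m+\lambda k+1 $$
is a crossing profile for $\cL$ and for each of its subsets. There is a sequence $\eta=\eta_k\to0$, independent of $\cL$, such that $\lambda k+1\le\eta H$ and $a/\sigma(m)\le k^{-(1-\eta)}$. For $m=xH$ we have $k^{-m}=e^{-xk}$. So for $B\subseteq\cL$ with $\card B=b$, Lemma \ref{ANCH} gives
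\begin{equation}\label{TAIL}
 \card\{S\in\cT(B):\ m(S)\ge vH\}\le(k+1)(C_0H)^b\sup_{x\ge v}\,(x+\eta)^be^{-(1-\eta)xk}.
\end{equation}

\begin{lemma}\label{BLOCK}
Let $\varepsilon,\varepsilon'>0$. For large $k$ and every set $\cL$ of $k$ lines, at most $(\varepsilon'H)^k$ tessellations in $\cT(\cL)$ have more than $3\varepsilon k$ blocking segments.
\end{lemma}

\paragraph{Proof} By (\ref{TAIL}) with $B=\cL$, there is a constant $v_0$ such that at most $(\varepsilon'H)^k/2$ tessellations have $m(T)>v_0H$. Suppose that $m(T)\le v_0H<\varepsilon k$ and that $T$ has more than $3\varepsilon k$ blocking segments. More than $2\varepsilon k$ of these are free. Hence more than $\varepsilon k$ left endpoints, or more than $\varepsilon k$ right endpoints, lie on free segments. By time reversal it is enough to count the first case.

Apply Lemma \ref{SWEEP}, the two classes being the anchored and the free segments of $T$. The classes, parent types and bits take at most $12^k$ values. Let $n>\varepsilon k$ lines have a free parent. Their birth indices are positive integers with sum at most $\lambda k^2$, so they can be chosen in at most
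$$ \binom{\lfloor\lambda k^2\rfloor}{n}\le(ek/n)^n(\lambda k)^n\le e^k(\lambda k)^n $$
ways. Every other birth index is at most $v_0H$. The total count is at most
$$ 2(12e\,v_0H)^k(v_0\log k)^{-\varepsilon k}, $$
which is less than $(\varepsilon'H)^k/2$ for large $k$. $\Box$

\subsection{Exact growth rates}

For use in the next section we include a length weight in the mean. Let $\cL_k$ now consist of $k$ independent lines with the isotropic law $2\mu/p$ on $[[W]]$, and put
$$ \Phi_k(t):=\E\sum_{T\in\cT(\cL_k)}k^{-tL(T)},\qquad t\ge0. $$
Thus $\Phi_k(0)=\E N(\cL_k)$.

\begin{theorem}\label{MAX}
As $k\to\infty$, locally uniformly in $t\ge0$,
$$ {\cal N}(k)^{1/k}\sim\frac{k}{e\log k},\qquad
   \Phi_k(t)^{1/k}\sim\frac{2D}{p(2+tD)}\cdot\frac{k}{e\log k}. $$
\end{theorem}

\paragraph{Proof} It suffices to treat a fixed $t$, since $\Phi_k$ is monotone and the limit is continuous.

{\it Lower bounds.} As in \cite{K}, take $m=\lceil H\rceil$ lines with disjoint chords and $k-m$ lines crossing all these chords. Lemma \ref{SPLIT} gives ${\cal N}(k)\ge m^{k-m}=(H/e)^ke^{o(k)}$.

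For the mean, fix $\varepsilon>0$ and a line through the interior of $W$ whose chord is longer than $D-\varepsilon$. All nearby lines have the same property. Take this line horizontal and apply (\ref{DENS}) to two vertical lines enclosing $W$. With probability at least $c^m/m!$, where $c=c(\varepsilon)$, the first $m$ random lines have disjoint chords, all longer than $D-\varepsilon$. Let $S$ consist of these chords. For an independent line $\E\chi(l,S)=2L(S)/p$, so Lemma \ref{SPLIT} with $\vartheta=t\log k$ gives
$$ \Phi_k(t)\ge\frac{c^m}{m!}\,k^{-tDm}\Big(\frac{2(D-\varepsilon)m}{p}-tD\log k\Big)^{k-m}. $$
For $m=\lceil vH\rceil$ the $k$-th root of the right side is asymptotic to $2(D-\varepsilon)p^{-1}Hve^{-(2+tD)v}$. Take $v=1/(2+tD)$ and let $\varepsilon\to0$.

{\it Reduction to the blocking segments.} Fix a small $\varepsilon>0$. By Lemma \ref{BLOCK} we only need to count tessellations whose set $B$ of lines with blocking segments has size $b\le3\varepsilon k$. The blocking segments form a tessellation $S\in\cT(B)$, and every other segment is a slot of its line in $S$. Hence these tessellations contribute to $\sum_Tk^{-tL(T)}$ at most
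\begin{equation}\label{RED}
 \sum_{\card B\le3\varepsilon k}\ \sum_{S\in\cT(B)}k^{-tL(S)}\prod_{l\in\cL\setminus B}(\chi(l,S)+1).
\end{equation}
Write $X\preceq Y$ if $X\le e^{(f(\varepsilon)+o(1))k}Y$, where $f(\varepsilon)\to0$ as $\varepsilon\to0$, uniformly in $\cL$, $B$ and the summation variables. The number of sets $B$ is $\preceq1$, and so is $C^b$. Since $(x+\eta)^b\le e^{3\varepsilon xk}$, (\ref{TAIL}) implies
\begin{equation}\label{TAIL2}
 \card\{S\in\cT(B):\ m(S)\ge vH\}\preceq H^be^{-(1-4\varepsilon)vk}.
\end{equation}
We shall also use that, for $\gamma$ in a compact subset of $(0,\infty)$,
\begin{equation}\label{SUP}
 \sup_{x\ge0}x^{k-b}e^{-\gamma xk}=\Big(\frac{k-b}{e\gamma k}\Big)^{k-b}\preceq(e\gamma)^{-k}.
\end{equation}

{\it Upper bound for the maximum.} Let $m(S)=vH$. By the inequality between the arithmetic and geometric means, the product in (\ref{RED}) is at most
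$$ \Big(\frac{k\,\sigma(vH)}{k-b}\Big)^{k-b}\le e^b\big(H(v+\eta)\big)^{k-b}. $$
There are at most $k+1$ values of $m(S)$. By (\ref{TAIL2}) and (\ref{SUP}), the sum (\ref{RED}) with $t=0$ is $\preceq(H/e)^k$. Let $\varepsilon\to0$.

{\it Upper bound for the mean.} Fix the index set of $B$ and condition on its lines. The product in (\ref{RED}) has conditional mean $(1+2L(S)/p)^{k-b}$. Call a segment {\it long} if its length is at least $\lambda$, and consider the $S$ with exactly $m=vH$ long segments. Long segments are anchored, so the number of these $S$ is always bounded by the right side of (\ref{TAIL2}).

Moreover, each long segment passes one of $O(\lambda^{-2})$ gates of mesh $\lambda/3$. By Lemma \ref{GATE}, the probability that any such $S$ exists is at most
$$ 2^b\frac{(C\log^6k)^m}{m!}\le2^b\,k^{-(1-\varepsilon)m}\exp\big(Ck^{1-\varepsilon}\log^6k\big)\preceq e^{-(1-\varepsilon)vk}. $$
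Put $x:=(L(S)+p/2)/H$. Since $L(S)\le Dm+\lambda k$, we have $v\ge x/D-o(1)$. Also
$$ k^{-tL(S)}(1+2L(S)/p)^{k-b}=k^{tp/2}e^{-txk}(2Hx/p)^{k-b}. $$
Multiplying the three estimates and summing over $m$ and $B$, we find that the mean of (\ref{RED}) is
$$ \preceq\Big(\frac{2H}{p}\Big)^k\max_{b\le3\varepsilon k}\,\sup_{x\ge0}x^{k-b}e^{-(t+(2-5\varepsilon)/D)xk}
   \preceq\Big(\frac{2H}{p\,e\,(t+2/D)}\Big)^k. $$
Letting $\varepsilon\to0$ completes the proof. $\Box$

\section{Gibbsian T-tessellations in large windows}\label{LARGE}

For $z>0$, $\theta\ge0$ and $R\ge1$, consider the random T-tessellation of the dilated window $RW$ with partition function
$$ Z_R:=\sum_{k\ge0}\frac{z^k}{k!}\int_{[[RW]]^k}\ \sum_{T\in\cT(\{l_1,\ldots,l_k\})}e^{-\theta L(T)}\,\mu(dl_1)\cdots\mu(dl_k). $$
The case $\theta=0$ is the completely random T-tessellation of \cite{KAMS}. Up to boundary terms, $z=\theta/2$ is the consistent field of \cite{ACS}. In a bundle of thin parallel strips each long segment costs $\theta$ per unit length, and gains about $z$ per unit length from the short segments attached to it. This suggests an instability at $z=\theta$. The next theorem confirms it, and shows that no other structure causes an earlier one.

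\begin{theorem}\label{GIBBS}
\begin{enumerate}
\item If $z<\theta$, then $0\le\log Z_R\le CR^2$ for all $R\ge1$.
\item If $z>\theta$, then
$$ \lim_{R\to\infty}\frac{\log\log Z_R}{R}=\gamma_*:=\frac{(z-\theta)D}{2}, $$
and the tessellation has $\exp((\gamma_*+o(1))R)$ segments with probability tending to $1$.
\end{enumerate}
\end{theorem}

\paragraph{Proof} We begin with $z>\theta$. By scaling, for $k\ge2$ the $k$-th term of $Z_R$ is
$$ Z_{R,k}=\frac{(zpR/2)^k}{k!}\,\Phi_k\Big(\frac{\theta R}{\log k}\Big). $$
Write $\log k=\gamma R$. By Theorem \ref{MAX}, as $R\to\infty$,
$$ Z_{R,k}^{1/k}\sim\frac{zD}{2\gamma+\theta D}\qquad\mbox{uniformly in }\gamma\ge\gamma_*/2. $$
The right side exceeds $1$ exactly when $\gamma<\gamma_*$. Fix a small $\varepsilon>0$. The terms with $\gamma\ge\gamma_*+\varepsilon$ sum to $o(1)$, while the term with $k=\lfloor e^{(\gamma_*-\varepsilon)R}\rfloor$ is at least $e^{ck}$. By Lemma \ref{SWEEP} we always have $Z_{R,k}\le(CR)^k$. So for any fixed $\gamma>0$ the terms with $k\le e^{\gamma R}$ sum to $\exp(O(e^{\gamma R}\log R))$. Using this with $\gamma=\gamma_*+\varepsilon$ and $\gamma=\gamma_*-2\varepsilon$ proves both claims of the second part.

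Now let $z<\theta$. The empty tessellation gives $Z_R\ge1$. Fix $q\in(z,\theta)$ and then $r,\kappa\in(0,1/2)$ so small that
$$ \zeta:=\frac{ze^{qr}}{q(1-\kappa)}<1. $$
Call a segment {\it long} if its length is at least $r$ and {\it short} otherwise. Let $T$ have $m$ long and $n$ short segments. Let $n^-$ and $n^+$ count the short segments whose left and right endpoint, respectively, lies on a short segment. By time reversal it suffices to bound the contribution $Z'$ of tessellations with $n^+\le n^-$.

Partition the plane into squares $Q$ of side $r$. Suppose that we are given a finite set $A$ of lines, and for each $l\in A$ a square $Q_l$ and an integer $j_l\ge0$. Consider the following random sweep of $RW$, run until it is complete or its events accumulate.
\begin{description}
\item{\bf (S1)} Each $l\in A$ gives rise to a {\it primary} segment. It is born at the entry point of $l$ into $RW$ if $j_l=0$, and otherwise at the $j_l$-th point of $Q_l$ where $l$ meets a living segment.
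\item{\bf (S2)} {\it Secondary} segments are born at the entry points of the lines of a Poisson process of intensity $q\mu$. They also branch off living segments, along lines $l$ crossing them, with intensity $q\mu(dl)$ on a primary parent and $2q\mu(dl)$ on a secondary one.
\item{\bf (S3)} Living segments grow to the right and die on reaching the boundary. When two of the same kind meet, a fair coin decides which one dies. When the kinds differ, the primary one dies with probability $\kappa$, and otherwise the secondary one dies.
\end{description}

For a tessellation $T$, let $m_Q$ be the number of long segments born in $Q$, and $n_Q$ the number of all segments meeting $Q$. Take $A$ to be the set of lines of the long segments, $Q_l$ the square in which $s_l$ is born, and $j_l\le n_{Q_l}$ the index describing its birth in {\bf (S1)}. Let $f(T)\prod_{s_l\ {\rm short}}\mu(dl)$ be the probability element that the sweep with these data produces $T$. The factors of $f(T)$ are as follows.
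\begin{itemize}
\item The secondary births contribute $q^n2^{n^-}$.
\item The absence of further boundary births contributes $e^{-qpR/2}$.
\item The absence of further branchings contributes at least $e^{-qL(T)-qrn}$, since the short segments have total length at most $rn$.
\item Each meeting kills one segment, so the meetings contribute at least $(1-\kappa)^n2^{-n^+}\kappa^m$.
\end{itemize}
Since $n^+\le n^-$, we obtain
$$ z^{m+n}e^{-\theta L(T)}\le e^{qpR/2}(z/\kappa)^m\,\zeta^ne^{-(\theta-q)L(T)}f(T). $$
We have $\sum_Qn_Q\le C(n+L(T)/r)$. Hence for some constant $\tau>0$,
$$ \zeta^ne^{-(\theta-q)L(T)}\le\exp\Big(-\tau\sum_Qn_Q\Big). $$

Fix the numbers $(m_Q,n_Q)$, the set $A$ and the data $(Q_l,j_l)$. The total mass of $f(T)$, integrated over the short lines and summed over $T$, is at most $1$. The indices of the lines born in $Q$ take at most $(n_Q+1)^{m_Q}$ values. The initial piece of length $r$ of a long segment born in $Q$ passes one of a bounded number of $(r/3)$-gates near $Q$. By Lemma \ref{GATE}, the unordered sets of $m_Q$ such lines have measure at most $C^{m_Q}/(m_Q!)^2$. Therefore, with products over the $O(R^2)$ squares meeting $RW$,
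$$ Z'\le e^{qpR/2}\prod_Q\sum_{i,j\ge0}\frac{(C(j+1))^i}{(i!)^2}\,e^{-\tau j}
   \le e^{qpR/2}\prod_Q\sum_{j\ge0}e^{2\sqrt{C(j+1)}-\tau j}. $$
The last series converges, so $\log Z'\le CR^2$. $\Box$

\medskip

In particular, at every activity the completely random T-tessellation has infinite free energy per unit area, and its number of segments per unit area grows exponentially with the size of the window. Its finite-volume versions therefore have no thermodynamic limit in the usual sense. For $z<\theta$ we have proved only the free energy bound: we do not construct whole-plane Gibbs measures, and we do not treat $z=\theta$. We also do not know whether $N(\cL_k)^{1/k}/G$ in Theorem \ref{TYP} converges.

\end{document}
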